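\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}{{\bf Corollary.\ }\em}{\par}
\newenvironment{rem}{{\em Remark.\ }}{\par}

\begin{document}
\setcounter{section}{-1}

\title[On self-extensions of highest weight modules]
{On self-extensions of highest weight modules over Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorelik and Kac on the
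self-extensions of an irreducible module with dominant non-critical highest
weight over a symmetrizable Kac-Moody algebra. The proof is an induction on
the height of a real root.
\end{abstract}

\maketitle

\section{Introduction}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a symmetrizable Kac-Moody algebra
over $\CC$, with Chevalley generators $e_i,f_i$ and Weyl group $W$
(\cite{K}, Chapters 1--5). We write $\Delta^{re}$ for the set of real roots,
and $\Delta^{re}_+$, $\Delta^{im}_+$ for the sets of positive real and
positive imaginary roots. The space $\fh^*$ carries the standard
$W$-invariant form; for a real root $\gamma$ one has $(\gamma,\gamma)>0$ and
$\langle\lambda,\gamma^\vee\rangle=2(\lambda,\gamma)/(\gamma,\gamma)$.
Fix $\rho\in\fh^*$ taking the value $1$ on the simple coroots, and put
$w.\lambda:=w(\lambda+\rho)-\rho$. As usual, $M(\lambda)$ is the Verma module
and $L(\lambda)$ is its irreducible quotient, with highest weight vector
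$v_\lambda$ (\cite{K}, Chapter 9).

For $\lambda\in\fh^*$ set
\begin{gather*}
\Delta(\lambda):=\{\gamma\in\Delta^{re}|\
\langle\lambda,\gamma^\vee\rangle\in\ZZ\},\qquad
\Delta_+(\lambda):=\Delta(\lambda)\cap\Delta^{re}_+,\\
\Delta(\lambda)^\perp:=\{\mu\in\fh^*|\ \langle\mu,\gamma^\vee\rangle=0
\text{ for all }\gamma\in\Delta(\lambda)\}.
\end{gather*}
Following~\cite{GK}, we say that $\lambda$ is
\begin{itemize}
\item {\em dominant} if $(\lambda+\rho,\gamma)>0$ for all
$\gamma\in\Delta_+(\lambda)$;
\item {\em non-critical} if
$2(\lambda+\rho,\beta)\notin\ZZ_{>0}(\beta,\beta)$ for all
$\beta\in\Delta^{im}_+$;
\item {\em rational} if the coroots $\gamma^\vee$, $\gamma\in\Delta(\lambda)$,
span $\fh':=\fh\cap[\fg,\fg]$.
\end{itemize}
For affine $\fg$, the weights having all three properties are the admissible
weights of Kac and Wakimoto~\cite{KW}.

A {\em self-extension} of $L(\lambda)$ is an exact sequence of $\fg$-modules
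\begin{equation}\label{ext}
0\longrightarrow L(\lambda)\overset{\iota}{\longrightarrow}N
\overset{\pi}{\longrightarrow}L(\lambda)\longrightarrow 0.
\end{equation}
The action of $\fh$ on $N$ is locally finite, but need not be diagonal.
The generalized weight space $N_\lambda$ is spanned by $\iota(v_\lambda)$
and a vector $v$ with $\pi(v)=v_\lambda$. Thus
$$hv=\langle\lambda,h\rangle v+\langle\mu,h\rangle\,\iota(v_\lambda)
\qquad (h\in\fh)$$
for some $\mu\in\fh^*$, which is independent of the choice of $v$.
Sending the class of~(\ref{ext}) to $\mu$ gives a canonical linear map
$$\Upsilon:\Ext^1_{\fg}(L(\lambda),L(\lambda))\longrightarrow\fh^*.$$
Our aim is a short proof of the following theorem of Gorelik and Kac
(\cite{GK}, Thm.~0.1), on which they base their complete reducibility results
for admissible modules.

\subsection{}\label{main}
\begin{thm}
If $\lambda\in\fh^*$ is dominant and non-critical, then $\Upsilon$ is a
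bijection from $\Ext^1_{\fg}(L(\lambda),L(\lambda))$ onto
$\Delta(\lambda)^\perp$. If $\lambda$ is also rational, then every
self-extension of $L(\lambda)$ splits over $[\fg,\fg]$.
\end{thm}

\subsection{}
In~\cite{GK} the condition $\mu\in\im\Upsilon$ is converted into the equality
of two terms of a Jantzen-type filtration, which is then studied by means of
the Shapovalov determinant and the sum formula. One inclusion is obtained by
varying the filtration in a one-parameter family. The other uses the theory
of bases of the root subsystem $\Delta(\lambda)$ and the Kac-Kazhdan theorem
on subquotients of Verma modules (\cite{KK}, Thm.~2).

Of these tools we keep only the last one, which is stated in~\ref{KK} and
applied once. For {\em every} $\mu$ there is a module $L_R(\lambda+\eps\mu)$
over the dual numbers, and $\mu\in\im\Upsilon$ exactly when all its
irreducible subquotients are $L(\lambda)$. A simple root lying in
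$\Delta(\lambda)$ is handled by an $\mathfrak{sl}_2$-computation. The
reflection in any other simple root transports the set of irreducible
subquotients. These two facts give both inclusions in a single induction.

The map $\Upsilon$, the presentation of a self-extension as a quotient of a
deformed Verma module, and the $\mathfrak{sl}_2$-computation come
from~\cite{GK}, 1.6 and 2.2. The reflection is carried out by conjugating
with a non-integral power of $f_i$. This idea appears in~\cite{MFF}, and we
use it in the form of Mathieu's twisted localization (\cite{M}, Section~4).
It underlies the Enright functor for non-integral weights of Kashiwara and
Tanisaki (\cite{KT}, 2.4). The work closest to ours is that of Gorelik and
Serganova~\cite{GS}; see also~\cite{GK2}. They use this functor to pass from
integral roots to simple roots, and they prove a character formula and a
semisimplicity theorem for modules with dominant non-critical highest weights.
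We claim no novelty for this reduction, or for its use in proving that
extensions split. What we add is its application, with an exponent in the dual
numbers, to $L_R(\lambda+\eps\mu)$. In this form it constructs self-extensions
as well as excluding them, and no character formula is needed.

\subsection{}
The modules $L_R(\lambda+\eps\mu)$ are introduced in Section~\ref{sect1}.
Section~\ref{sect2} treats one simple root. Section~\ref{sect3} contains the
induction and the proof of Theorem~\ref{main}.

\section{Highest weight modules over the dual numbers}\label{sect1}
In this section $\lambda,\mu\in\fh^*$ are arbitrary. We express the condition
$\mu\in\im\Upsilon$ in terms of irreducible subquotients, see
Lemma~\ref{crit}.

\subsection{Notation}
Put $R:=\CC[\eps]/(\eps^2)$ and $\cU:=\cU(\fg)\otimes R$. Unless stated
otherwise, modules and submodules are taken over $\cU$; on $L(\nu)$ and
$M(\nu)$ we let $\eps$ act by zero. We view $\Lambda:=\lambda+\eps\mu$ as a
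linear map $\fh\to R$, and set $w.\Lambda:=w.\lambda+\eps\,w\mu$ for $w\in W$.

A non-zero vector $y$ of a module is {\em singular of weight $\Lambda$} if
$\fn_+y=0$ and $hy=\langle\Lambda,h\rangle y$ for all $h\in\fh$. If $e,f$ are
the Chevalley generators attached to a simple root $\alpha$, then for such $y$
the relation $[e,f^m]=mf^{m-1}(\alpha^\vee-m+1)$ gives
\begin{equation}\label{sl2}
e^mf^my=m!\,a(a-1)\cdots(a-m+1)\,y,\qquad
\text{where } a:=\langle\Lambda,\alpha^\vee\rangle\in R.
\end{equation}

\subsection{The module $L_R(\Lambda)$}\label{LR}
Let $M_R(\Lambda)$ be the Verma module over $\cU$, that is, the universal
module generated by a singular vector $v$ of weight $\Lambda$. It is an
extension of $M(\lambda)$ by $M(\lambda)$, and $M_R(\Lambda)_\lambda=Rv\cong R$.
Each submodule $X$ is the direct sum of its generalized weight spaces, and
$X_\lambda=0$ iff $\eps v\notin X$. Hence there is a largest submodule not
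containing $\eps v$. The quotient by it will be denoted by $L_R(\Lambda)$.
It is the unique quotient of $M_R(\Lambda)$ in which
\begin{equation}\label{char}
\eps v\neq0,\ \text{ and every non-zero submodule contains }\eps v.
\end{equation}

Set
$$S(\Lambda):=\{\nu\in\fh^*|\ L(\nu)\text{ is a subquotient of }
L_R(\Lambda)\}.$$
Equivalently, $\nu\in S(\Lambda)$ iff some quotient of $L_R(\Lambda)$ contains
a singular vector $y$ of weight $\nu$ with $\eps y=0$. Clearly
$\lambda\in S(\Lambda)$. If $\nu\in S(\Lambda)$, then $L(\nu)$ is a
subquotient of $M(\lambda)$; in particular, $\lambda-\nu$ lies in the root
lattice.

\subsubsection{}\label{crit}
\begin{lem}
The map $\Upsilon$ is injective, and
$$\mu\in\im\Upsilon\ \Longleftrightarrow\ S(\lambda+\eps\mu)=\{\lambda\}.$$
In this case $L_R(\lambda+\eps\mu)$ is the self-extension corresponding
to $\mu$.
\end{lem}
\begin{proof}
Take a self-extension~(\ref{ext}) with image $\mu$ under $\Upsilon$, choose
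$v$ as in the introduction, and let $\eps$ act on $N$ by $\iota\pi$. Then
$\eps v=\iota(v_\lambda)$ and $N_\lambda=Rv$. The vector $v$ generates $N$,
and it is singular of weight $\Lambda$ because $N$ has no weights greater than
$\lambda$. A non-zero submodule of $N$ contains a copy of $L(\lambda)$, so it
meets $Rv$ non-trivially and contains $\eps v$. By~(\ref{char}),
$N\cong L_R(\Lambda)$, whence $S(\Lambda)=\{\lambda\}$. The maps $\iota,\pi$
are recovered from $\iota(v_\lambda)=\eps v$ and $\pi(v)=v_\lambda$, so $\mu$
determines the class of the extension.

Conversely, let $S(\Lambda)=\{\lambda\}$. The $\fg$-module
$V:=L_R(\Lambda)/\eps L_R(\Lambda)$ is a quotient of $M(\lambda)$. A non-zero
proper submodule of $V$ would contain a singular vector of weight
$\nu\neq\lambda$, so $V=L(\lambda)$. Multiplication by $\eps$ maps $V$ onto
$\eps L_R(\Lambda)\neq0$, hence isomorphically. Thus $L_R(\Lambda)$ is a
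self-extension of $L(\lambda)$, and $\Upsilon$ sends it to $\mu$.
\end{proof}

\section{The set $S(\Lambda)$ and a simple root}\label{sect2}
Throughout this section $\alpha$ is a simple root, $e,f$ are its Chevalley
generators, $s$ is the corresponding reflection, and
$\Lambda=\lambda+\eps\mu$. We prove Lemma~\ref{int} and
Proposition~\ref{refl}. Recall that $\ad f$ is locally nilpotent on $\fg$,
and therefore on $\cU$ (\cite{K}, Chapter 3).

\subsection{The integral case}

\subsubsection{}\label{int}
\begin{lem}
Assume that $n:=\langle\lambda,\alpha^\vee\rangle\in\ZZ_{\geq0}$.

(i) If $S(\Lambda)=\{\lambda\}$, then $(\mu,\alpha)=0$.

(ii) If $(\mu,\alpha)=0$, then $(\nu+\rho,\alpha)>0$ for all
$\nu\in S(\Lambda)$.
\end{lem}
\begin{proof}
(i) By Lemma~\ref{crit}, $L_R(\Lambda)$ has the same weights as $L(\lambda)$,
and $\lambda-(n+1)\alpha$ is not among them. So $f^{n+1}v=0$,
and~(\ref{sl2}) gives
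$$0=e^{n+1}f^{n+1}v=(n+1)!\,n!\,\langle\mu,\alpha^\vee\rangle\,\eps v.$$
Since $\eps v\neq0$, we get $(\mu,\alpha)=0$.

(ii) Here $\langle\Lambda,\alpha^\vee\rangle=n$, so $\fn_+$ annihilates
$f^{n+1}v$. The submodule generated by $f^{n+1}v$ does not have the weight
$\lambda$, and is zero by~(\ref{char}). It follows that $f$ acts locally
nilpotently on $L_R(\Lambda)$, and hence on its subquotient $L(\nu)$.
Applying~(\ref{sl2}) to $v_\nu$, we obtain
$\langle\nu,\alpha^\vee\rangle\in\ZZ_{\geq0}$.
\end{proof}

\subsection{Twisted localization}\label{twist}
Since $\ad f$ is locally nilpotent, the powers of $f$ form an Ore set in
$\cU$. Let $\cU_f$ be the localization; its elements have the form $f^{-m}u$
with $u\in\cU$, $m\geq0$. For a module $N$ put $N_f:=\cU_f\otimes_{\cU}N$.
The kernel of $N\to N_f$ consists of the vectors killed by a power of $f$.

For $z\in R$ and $u\in\cU_f$ set
$$\Theta_z(u):=\sum_{j\geq0}\binom{-z}{j}(\ad f)^j(u)\,f^{-j}.$$
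This finite sum is a polynomial in $z$, which equals $f^{-z}uf^z$ for
$z\in\ZZ$. A polynomial identity valid on $\ZZ$ is valid on $R$. Therefore
$\Theta_z$ is an automorphism of the $R$-algebra $\cU_f$,
$\Theta_z\Theta_{z'}=\Theta_{z+z'}$, and
\begin{equation}\label{theta}
\begin{array}{ll}
\Theta_z(f)=f, & \Theta_z(h)=h-z\langle\alpha,h\rangle\ \text{ for }h\in\fh,\\[2pt]
\Theta_z(e_i)=e_i\ \text{ for } e_i\neq e,\quad &
\Theta_z(e)=e+zf^{-1}(\alpha^\vee+1-z).
\end{array}
\end{equation}

Denote by $T_z(N)$ the space $N_f$ on which $u\in\cU_f$ acts as $\Theta_z(u)$.
Then $T_z(N)$ and $N_f$ have the same $\cU_f$-submodules, and $f,\eps$ act on
them in the same way. The functor $T_z$ preserves surjections.

\subsubsection{}\label{sing}
\begin{lem}
Let $y\in N$ be a singular vector of weight $\Lambda$, where
$\langle\lambda,\alpha^\vee\rangle\notin\ZZ$.

(i) For every $m\geq0$ one has $y\in\cU f^my$. In particular, the image of $y$
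in $N_f$ is non-zero.

(ii) If $z\in R$ and $k\in\ZZ$ satisfy
$(z+k)y=\langle\Lambda+\rho,\alpha^\vee\rangle y$, then $f^ky\in T_z(N)$ is
singular of weight $s.\Lambda$.
\end{lem}
\begin{proof}
The coefficient in~(\ref{sl2}) is invertible in $R$, which gives (i).
For (ii), note that $\Theta_z(u)f^ky=f^k\Theta_{z+k}(u)y$. By~(\ref{theta}),
$\Theta_{z+k}(e_i)y=0$ for all $i$, and for $h\in\fh$
$$\Theta_{z+k}(h)y=\bigl(\langle\Lambda,h\rangle-
\langle\Lambda+\rho,\alpha^\vee\rangle\langle\alpha,h\rangle\bigr)y
=\langle s.\Lambda,h\rangle y.\qedhere$$
\end{proof}

\subsection{The non-integral case}

\subsubsection{}\label{refl}
\begin{prop}
If $\langle\lambda,\alpha^\vee\rangle\notin\ZZ$, then
$S(s.\Lambda)=s.S(\Lambda)$.
\end{prop}
\begin{proof}
All the weights occurring below are non-integral on $\alpha^\vee$ modulo
$\eps$, so Lemma~\ref{sing} applies to them.
Put $N:=L_R(\Lambda)$ and $z:=\langle\Lambda+\rho,\alpha^\vee\rangle$, and let
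$v'$ be the image of $v$ in $T_z(N)$. By Lemma~\ref{sing}, applied to $v$ and
$\eps v$ with $k=0$, both $v'$ and $\eps v'$ are singular of weight
$s.\Lambda$. Let $N'$ be the $\cU$-submodule of $T_z(N)$ generated by $v'$.
Since $v'$ generates $T_z(N)$ over $\cU_f$, we have
\begin{equation}\label{union}
T_z(N)=\bigcup_{m\geq0}f^{-m}N'.
\end{equation}

We claim that $N'\cong L_R(s.\Lambda)$. If $X\subset N'$ is a non-zero
submodule, then $\bigcup_m f^{-m}X$ is a non-zero $\cU_f$-submodule of
$T_z(N)$, hence of $N_f$. Its preimage in $N$ is a non-zero submodule, and so
contains $\eps v$. Thus $f^m\eps v'\in X$ for some $m$, and $\eps v'\in X$ by
Lemma~\ref{sing}~(i). The claim now follows from~(\ref{char}).

Take $\nu\in S(\Lambda)$, a quotient $Y$ of $N$, and a singular vector
$y\in Y$ of weight $\nu$ with $\eps y=0$. The number
$k:=\langle\nu-\lambda,\alpha^\vee\rangle$ is an integer, and
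$(z+k)y=\langle\nu+\rho,\alpha^\vee\rangle y$. By Lemma~\ref{sing}~(ii),
$y':=f^ky\in T_z(Y)$ is singular of weight $s.\nu$; also $\eps y'=0$.
Let $Y'$ be the image of $N'$ under the surjection $T_z(N)\to T_z(Y)$.
By~(\ref{union}), $f^my'\in Y'$ for some $m$, so $y'\in Y'$ by
Lemma~\ref{sing}~(i). As $Y'$ is a quotient of $L_R(s.\Lambda)$, we conclude
that $s.\nu\in S(s.\Lambda)$.

Hence $s.S(\Lambda)\subset S(s.\Lambda)$. Replacing $\Lambda$ by $s.\Lambda$
gives the opposite inclusion.
\end{proof}

\section{$\Ext^1(L(\lambda),L(\lambda))$ for a dominant weight}\label{sect3}
In this section we extend Lemma~\ref{int} to all roots in $\Delta_+(\lambda)$
and deduce Theorem~\ref{main}. Observe that $\Delta(\lambda)$ depends only on
the class of $\lambda$ modulo the root lattice, and that
$\Delta(w.\lambda)=w\Delta(\lambda)$ for $w\in W$.

\subsection{}\label{ind}
\begin{prop}
Let $\lambda$ be dominant, $\Lambda=\lambda+\eps\mu$, and
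$\gamma\in\Delta_+(\lambda)$.

(i) If $S(\Lambda)=\{\lambda\}$, then $(\mu,\gamma)=0$.

(ii) If $\mu\in\Delta(\lambda)^\perp$, then $(\nu+\rho,\gamma)>0$ for all
$\nu\in S(\Lambda)$.
\end{prop}
\begin{proof}
We use induction on the height of $\gamma$, for all $\Lambda$ at once.
Since $\gamma$ is a sum of simple roots and $(\gamma,\gamma)>0$, there is a
simple root $\alpha$ with $c:=\langle\gamma,\alpha^\vee\rangle>0$. The
reflection $s$ in $\alpha$ permutes $\Delta^{re}_+\setminus\{\alpha\}$. So
either $\gamma=\alpha$, or $s\gamma=\gamma-c\alpha$ is a positive real root of
smaller height.

Suppose that $\alpha\in\Delta(\lambda)$. Then
$\langle\lambda,\alpha^\vee\rangle\in\ZZ_{\geq0}$ by dominance, and
Lemma~\ref{int} gives (i) and (ii) for the root $\alpha$. If
$\gamma\neq\alpha$, then $s\gamma\in\Delta_+(\lambda)$, so (i) and (ii) hold
for $s\gamma$ by induction. Hence they hold for $\gamma=s\gamma+c\alpha$.

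Suppose that $\alpha\notin\Delta(\lambda)$. Then $\gamma\neq\alpha$ and
$\Delta_+(s.\lambda)=s\Delta_+(\lambda)$. Therefore $s.\lambda$ is dominant and
$\Delta(s.\lambda)^\perp=s(\Delta(\lambda)^\perp)$. Moreover,
$S(s.\Lambda)=s.S(\Lambda)$ by Proposition~\ref{refl}. Thus the hypothesis of
(i), resp.\ (ii), passes from $\Lambda$ to $s.\Lambda$. Applying the induction
hypothesis to $s.\Lambda$ and $s\gamma$, we obtain
$$(\mu,\gamma)=(s\mu,s\gamma)=0,\qquad\text{resp.}\qquad
(\nu+\rho,\gamma)=(s.\nu+\rho,s\gamma)>0.\qedhere$$
\end{proof}

\subsection{Subquotients of a Verma module}\label{KK}
We need the following half of~\cite{KK}, Thm.~2.
{\em If $L(\nu)$ is a subquotient of $M(\lambda)$, then there are weights
$\lambda=\lambda_0,\lambda_1,\ldots,\lambda_k=\nu$, positive roots $\beta_j$
and positive integers $n_j$ such that}
$$\lambda_j=\lambda_{j-1}-n_j\beta_j,\qquad
2(\lambda_{j-1}+\rho,\beta_j)=n_j(\beta_j,\beta_j)\qquad(1\leq j\leq k).$$

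\subsubsection{}\label{corKK}
\begin{cor}
If $\lambda$ is non-critical and $L(\nu)$, $\nu\neq\lambda$, is a subquotient
of $M(\lambda)$, then $(\nu+\rho,\gamma)<0$ for some
$\gamma\in\Delta_+(\lambda)$.
\end{cor}
\begin{proof}
The group $W$ preserves $\Delta^{im}_+$ (\cite{K}, Chapter 5), so its dot
action preserves the set of non-critical weights. If $\lambda_{j-1}$ is
non-critical, then $\beta_j$ is real and
$\lambda_j=s_{\beta_j}.\lambda_{j-1}$ is again non-critical. Hence
$\gamma:=\beta_k$ is real and $\langle\nu+\rho,\gamma^\vee\rangle=-n_k$.
In particular, $\gamma\in\Delta_+(\nu)=\Delta_+(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{crit}, $\Upsilon$ is injective and its image is the set of $\mu$
such that $S(\lambda+\eps\mu)=\{\lambda\}$. By Proposition~\ref{ind}~(i), this
set lies in $\Delta(\lambda)^\perp$. Conversely, let
$\mu\in\Delta(\lambda)^\perp$ and $\nu\in S(\lambda+\eps\mu)$. Then $L(\nu)$ is
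a subquotient of $M(\lambda)$, and $(\nu+\rho,\gamma)>0$ for all
$\gamma\in\Delta_+(\lambda)$ by Proposition~\ref{ind}~(ii).
Corollary~\ref{corKK} gives $\nu=\lambda$. Thus
$\im\Upsilon=\Delta(\lambda)^\perp$.

Now let $\lambda$ be rational, and let $N$ be a self-extension with image
$\mu$ under $\Upsilon$. Then $\mu$ vanishes on $\fh'$, so it is a character of
$\fg/[\fg,\fg]=\fh/\fh'$. Let $\fg$ act on $R$ by $\eps\mu$. The $\fg$-module
$L(\lambda)\otimes R$ is a self-extension of $L(\lambda)$ which splits over
$[\fg,\fg]$, and $\Upsilon$ sends it to $\mu$. By injectivity of $\Upsilon$,
it is equivalent to $N$.
\qed

\subsubsection{}
\begin{rem}
Non-criticality and the Kac-Kazhdan theorem were used only for the inclusion
$\Delta(\lambda)^\perp\subset\im\Upsilon$. Hence the opposite inclusion holds
for all dominant $\lambda$, and the splitting over $[\fg,\fg]$ holds for all
dominant rational $\lambda$, critical or not.
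\end{rem}

\end{document}
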